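\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\kb}{\overline{k}}
\newcommand{\yb}{\overline{y}}
\newcommand{\br}{\mathbf r}
\newcommand{\td}{\operatorname{tr.deg}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\dk}{\operatorname{DK}}
\newcommand{\ml}{\operatorname{ML}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}

\title{On linear hyperplanes, point counts and local slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghosh, Gupta and Pal determined, for two large families of polynomials
$H=\alpha(X_1,\dots,X_m)Y-F(X_1,\dots,X_m,Z,T)$, when the hypersurface $H=0$ is an affine space, and showed that $H$ is then a coordinate. We give short proofs of their four principal theorems. A count of points over finite fields replaces the $K$-theory. One valuation and one homogeneous local slice replace both the chain of filtrations and the earlier structure theory of generalised Asanuma domains.

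\smallskip\noindent
{\bf 2020 MSC.} Primary: 14R10; Secondary: 14R20, 13A02, 14G15.
\end{abstract}

\section{Introduction}

In what follows $k$ is a field, of any characteristic unless one is specified, and $\kb$ is an algebraic closure of $k$. Rings are commutative, and $R^{[n]}$ stands for a polynomial $R$-algebra in $n$ variables. For a $k$-algebra $R$ and a field $L\supseteq k$ we put $R_L=R\otimes_kL$. We abbreviate $X_1,\dots,X_m$ to $X$.

The Epimorphism Problem for hypersurfaces is the following.

\smallskip\noindent
{\bf Question 1.} Let $H\in D=k^{[n]}$ satisfy $D/(H)=k^{[n-1]}$. Must $H$ be a \emph{coordinate}, that is, must $D=k[H]^{[n-1]}$?
\smallskip

For $n=2$ the answer is yes in characteristic zero \cite{AM,Suz} and no in positive characteristic. Counterexamples over $\mathbb C$ have recently been announced for $n\geqslant4$ \cite{OAI}. For $n=3$ and $H$ linear in one variable, the answer is yes by the work of Sathaye \cite{Sa} and Russell \cite{Ru}.

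Ghosh, Gupta and Pal \cite{GGP} studied linear polynomials in higher dimensions. Let $D=k[X,Y,Z,T]$ and
\begin{equation}\label{H}
H=\alpha(X)Y-f(Z,T)-h(X,Z,T),\qquad \alpha\notin k,\quad f\neq0 .
\end{equation}
We keep the notation
$$A=D/(H),\qquad C=k[Z,T]/(f),\qquad E=k[X]\subseteq A$$
for the whole paper. Three of their theorems assume that
\begin{equation}\label{cond}
h \text{ is divisible by each prime factor of }\alpha .
\end{equation}

\noindent
{\bf Question 2.} For which $H$ as in \eqref{H} is $A$ a polynomial ring, and is $H$ then a coordinate together with $X_1,\dots,X_m$?
\smallskip

The answers given in \cite{GGP} are Theorems A--D below. We reprove all four.

\medskip\noindent
{\bf Theorem A.} \emph{Assume that $k=\kb$, that \eqref{cond} holds, that $C$ is a regular domain, and that $A^{[l]}=k^{[l+m+2]}$ for some $l\geqslant0$. Then $C=k^{[1]}$. If $k$ has characteristic zero, then also $D=k[X,H]^{[2]}$.}

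\medskip\noindent
{\bf Theorem B.} \emph{Let $k$ have characteristic zero, assume \eqref{cond}, and let $\alpha=\prod_{i=1}^np_i^{s_i}$ be a prime factorization in $E$. Assume that either}
\begin{enumerate}[\rm(I)]
\item \emph{some $s_i$ equals $1$; or}
\item \emph{all $s_i$ exceed $1$, and one of the following is true:}
\begin{enumerate}[\rm(a)]
\item \emph{$p_j^2\mid h$ for some $j$;}
\item \emph{$(p_j,\partial p_j/\partial X_1,\dots,\partial p_j/\partial X_m)E\neq E$ for some $j$;}
\item \emph{$(p_i,p_j)E\neq E$ for some $i\neq j$.}
\end{enumerate}
\end{enumerate}
\emph{Then these seven conditions are equivalent:}
\begin{enumerate}[\rm(i)]
\item $D=k[X,H]^{[2]}$.
\item $D=k[H]^{[m+2]}$.
\item $A=E^{[2]}$.
\item $A=k^{[m+2]}$.
\item $k[Z,T]=k[f]^{[1]}$.
\item \emph{$A$ is an $\A^2$-fibration over $E$.}
\item \emph{$A^{[l]}=k^{[l+m+2]}$ for some $l\geqslant0$.}
\end{enumerate}

Condition (vi) means that $A$ is flat over $E$ and that each fibre ring is a polynomial ring in two variables over the residue field. Theorem B applies to every $H$ with $h=0$.

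Order $\mathbb Q^m$ lexicographically, so that a vector is positive when its first non-zero entry is positive. For $\br=(r_1,\dots,r_m)$, call $\alpha$ \emph{$\br$-divisible} if the monomial of $\alpha$ with the smallest exponent is $X^{\br}=X_1^{r_1}\cdots X_m^{r_m}$. This restates the recursive definition in \cite{GGP}. The invariants $\ml$ and $\dk$ are recalled in Subsection~\ref{exp}.

\medskip\noindent
{\bf Theorem C.} \emph{Assume that $A$ is a domain, that $X_1\mid h$, and that $\alpha$ is $\br$-divisible with all $r_i\geqslant2$. If $\ml(A)=k$ or $\dk(A)=A$, then}
\begin{equation}\label{lin}
f=a_0(Z_1)+a_1(Z_1)T_1\quad\text{with } k[Z,T]=k[Z_1,T_1]\text{ and } a_0,a_1\in k^{[1]} .
\end{equation}
\emph{If in addition $C=k^{[1]}$, then $f$ is a coordinate of $k[Z,T]$.}

\medskip
In \cite{GGP} this is stated for infinite $k$. Our proof needs no such restriction.

\medskip\noindent
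{\bf Theorem D.} \emph{Assume \eqref{cond}. Let $\lambda_1,\dots,\lambda_m\in\kb$ be separable over $k$, and let $\alpha(X_1+\lambda_1,\dots,X_m+\lambda_m)$ be $\br$-divisible with all $r_i\geqslant2$. Then conditions {\rm(i)--(v)} above are equivalent.}

\medskip
We also prove the longer form of Theorem D, which has fourteen conditions (Theorem~\ref{main}).

The proof of Theorem A in \cite{GGP} uses Quillen's localization sequence and homotopy invariance for higher $G$-theory, followed by a specialization argument for $G_0$ and $G_1$. Later work of Ghosh \cite{Gh} on a related family builds on that argument and adds higher Chow groups. We count points instead. If $\alpha$ has $N$ zeros and $f$ has $M$ zeros over $\F_q$, then $H$ has
$$q^{m+2}+Nq(M-q)$$
zeros. For a stably polynomial $A$ this forces $M=q$, and the zeta function then identifies the curve as a line. Reduction to finite fields is a standard tool; see \cite{Se}, and \cite{KRV} for varieties with the point count of an affine space. Over $\mathbb C$, topological comparisons of a hypersurface of this kind with the locus $\alpha=f+h=0$ appear in \cite{KZ,KVZ}.

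The proof of Theorem C in \cite{GGP} passes through $m$ successive admissible filtrations to the equation $X^{\br}Y=f$. It then invokes results of Gupta \cite{G1,G2} and Ghosh--Gupta \cite{GG}, which rest on an induction on $m$ and a separate study of threefolds. We keep the degeneration to $X^{\br}Y=f$ and the aim of making $Y$ invariant. Both come from those papers and from the method of Makar-Limanov \cite{ML,DHM}. However, we degenerate in one step, and we treat the resulting ring directly for all $m$ (Proposition~\ref{key}). The point is that a local slice can be found either in $k[Z,T]$ or among the $X_i$. A related idea, for derivations of rings with an adjoined root in characteristic zero, is due to Freudenburg and Moser-Jauslin \cite{FM}. No result proved in \cite{GGP,G1,G2,GG} is assumed.

Section~\ref{pre} lists the classical facts on curves and on $k^{[2]}$ that we use, and Section~\ref{prop} contains two observations on $A$. Section~\ref{AB} proves Theorems A and B, and Section~\ref{CD} proves Theorems C and D.

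\section{Preliminaries}\label{pre}

A subring $R$ of a domain is \emph{factorially closed} if $0\neq ab\in R$ implies $a,b\in R$. We quote four results on polynomial rings.

\begin{thm}[Abhyankar--Eakin--Heinzer {\cite[(4.1)]{AEH}}]\label{aeh}
A factorially closed $k$-subalgebra of $k^{[n]}$ of transcendence degree one is $k^{[1]}$.
\end{thm}

\begin{thm}\label{coord}
An element $g\in k[Z,T]$ is a coordinate in each of the following cases.
\begin{enumerate}[\rm(a)]
\item {\rm(Abhyankar--Moh \cite{AM}, Suzuki \cite{Suz})} The characteristic is zero and $k[Z,T]/(g)=k^{[1]}$.
\item {\rm(Russell--Sathaye \cite[2.4.2]{RS})} $k[Z,T]\otimes_{k[g]}k(g)=k(g)^{[1]}$.
\item {\rm(Dutta \cite[Theorem 7]{Du})} $g$ is a coordinate of $L[Z,T]$ for a separable field extension $L$ of $k$.
\end{enumerate}
\end{thm}

The next result is a consequence of the Riemann--Roch theorem \cite[5.1.15, 5.1.16]{St}. We shall not need the absolute values of the $\omega_i$.

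\begin{thm}[F.~K.~Schmidt]\label{zeta}
For a smooth, projective, geometrically connected curve $\Gamma$ of genus $g$ over $\F_q$, there are non-zero complex numbers $\omega_1,\dots,\omega_{2g}$ with $\#\Gamma(\F_{q^n})=q^n+1-\sum_i\omega_i^n$ for all $n\geqslant1$.
\end{thm}

The two lemmas below are known, and we include their proofs. The construction in the first goes back to \cite{Ru}; for the second, compare \cite[Proposition 3.4]{G2}.

\begin{lem}\label{easy}
If \eqref{cond} holds and $f$ is a coordinate of $k[Z,T]$, then $D=k[X,H]^{[2]}$.
\end{lem}
\begin{proof}
We may take $f=Z$. Put $R=k[X,T]$ and $P=Z+h\in R[Z]$. The $R$-algebra endomorphism $Z\mapsto P$ of $(R/\alpha R)[Z]$ is the identity modulo a nilpotent ideal of $R/\alpha R$. It is therefore surjective, and hence bijective because the ring is Noetherian. So there is $Q\in R[Z]$ with $Q(P(Z))\equiv P(Q(Z))\equiv Z \pmod\alpha$. Put
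$$U=P(Z)-\alpha Y=-H,\qquad W=(Z-Q(U))/\alpha\in D .$$
Then $Z=Q(U)+\alpha W$ and $\alpha Y=P(Q(U)+\alpha W)-U\in\alpha R[U,W]$. Thus $D=R[U,W]=k[X,H,T,W]$.
\end{proof}

\begin{lem}\label{units}
Let $f$ have the form \eqref{lin}, and let $L\supseteq k$ be a field such that $C_L$ is a domain. Then $C_L$ is regular. If $C_L^*=L^*$, then $f$ is a coordinate of $k[Z,T]$.
\end{lem}
\begin{proof}
If $a_1=0$, then $C_L$ is a polynomial ring over the field $L[Z_1]/(a_0)$, and $C_L^*=L^*$ gives $\deg a_0=1$. If $a_1\neq0$, then $a_0$ and $a_1$ are coprime, so $C_L=L[Z_1,1/a_1]$, and $C_L^*=L^*$ gives $a_1\in k^*$.
\end{proof}

\section{Two properties of the ring $A$}\label{prop}

In this section we assume \eqref{cond}. This says that $\alpha$ divides a power of $h$, so it is preserved by field extensions. It makes $\alpha$ and $f+h$ coprime, so $A$ is a domain. For a field $L\supseteq k$ and a point $a\in L^m$, regarded as a map $E\to L$, it gives
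\begin{equation}\label{fibre}
A\otimes_EL=\begin{cases}L[Z,T]&\text{if }\alpha(a)\neq0,\\ C_L[Y]&\text{if }\alpha(a)=0.\end{cases}
\end{equation}

\begin{lem}\label{ufd}
Suppose that $A$ is a UFD and $f\notin k$. Let $p$ be a prime factor of $\alpha$ in $E$, and let $\kappa=\Frac(E/pE)$. Then $C_\kappa$ is a domain, and hence so is $C$.
\end{lem}
\begin{proof}
The localization $A'=A\otimes_EE_{(p)}$ is a UFD, and $A'/pA'=C_\kappa[Y]\neq0$. A divisor of $p$ in $A'$ is a unit of $A'[1/p]=k(X)[Z,T]$, so it equals $up^e$ with $u\in E_{(p)}^*$ and $e\in\Z$. Here $e\geqslant 0$, since $p$ is not a unit of $A'$. Therefore $p$ is irreducible in $A'$, and so prime.
\end{proof}

If $A^{[l]}=k^{[l+m+2]}$, then $A_{\kb}$ is a regular UFD whose units are constant. Also $f\notin k$, since otherwise $\alpha$ would be a unit of $A$. So in this case Lemma~\ref{ufd} shows that $C_{\kb}$ is a domain.

\begin{lem}\label{smooth}
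Assume {\rm(I)} or {\rm(II)} of Theorem B. If $A_{\kb}$ is regular, then so is $C_{\kb}$.
\end{lem}
\begin{proof}
As in \cite{GGP}, we use the Jacobian criterion. Put $\rho=p_1\cdots p_n$, $\alpha=\rho\beta$ and $h=\rho\gamma$, so that $H=\rho(\beta Y-\gamma)-f$. Suppose that $f$ vanishes to order at least two at $b\in\kb^2$. It suffices to find $a\in\kb^m$ and $c\in\kb$ such that $\rho(\beta Y-\gamma)$ vanishes to order at least two at $(a,c,b)$, for this point is then singular on $H=0$.

In case (I) we have $p_i\nmid\beta$. Choose $a$ with $p_i(a)=0\neq\beta(a)$, and take $c=\gamma(a,b)/\beta(a)$. In case (II)(a), $p_j$ divides $\rho$, $\beta$ and $\gamma$, so any zero $a$ of $p_j$ and any $c$ will do. In cases (II)(b) and (II)(c), $\rho$ itself vanishes to order at least two at any zero $a$ of the given proper ideal.
\end{proof}

\section{On Theorems A and B}\label{AB}

\begin{proof}[Proof of Theorem A]
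Write $\Spec C$ as the complement of $d\geqslant1$ points in a smooth projective curve $\Gamma$ of genus $g$. We must show that $g=0$ and $d=1$.

By spreading out \cite[\S\S8, 9 and 17.7]{EGA}, there is a finitely generated subring $S\subseteq k$ over which we have:
\begin{itemize}
\item the polynomials $\alpha,f,h$, the divisibility of a power of $h$ by $\alpha$, and a zero of $\alpha$ in $S^m$;
\item an $S$-isomorphism $(S[X,Y,Z,T]/(H))^{[l]}\cong S^{[l+m+2]}$;
\item a smooth projective model of $\Gamma$ with geometrically connected fibres of genus $g$, and $d$ disjoint sections whose complement is $\Spec S[Z,T]/(f)$.
\end{itemize}
Reduce these data modulo a maximal ideal of $S$. The residue field is a finite field $\F_q$.

Fix $n\geqslant1$ and put $Q=q^n$. Let $N\geqslant1$ be the number of zeros of $\alpha$ in $\F_Q^m$, and $M$ the number of zeros of $f$ in $\F_Q^2$. The isomorphism shows that $H$ has $Q^{m+2}$ zeros over $\F_Q$. Counting them fibre by fibre, as in \eqref{fibre}, gives
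$$Q^{m+2}=(Q^m-N)Q^2+NMQ .$$
Hence $M=Q$, and the projective curve has $q^n+d$ points over $\F_{q^n}$. By Theorem~\ref{zeta},
$$\omega_1^n+\dots+\omega_{2g}^n+(d-1)=0\qquad\text{for all }n\geqslant1 .$$
So the polynomial $(1-U)^{d-1}\prod_i(1-\omega_iU)$ has logarithm zero in $\mathbb C[[U]]$, and therefore equals $1$. Its degree is $2g+d-1$. Thus $g=0$, $d=1$ and $C=k^{[1]}$.

The assertion in characteristic zero follows from Theorem~\ref{coord}(a) and Lemma~\ref{easy}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Lemma~\ref{easy} gives (v)$\Rightarrow$(i). The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iv)$\Rightarrow$(vii) and (i)$\Rightarrow$(iii)$\Rightarrow$(vi) are immediate. By Theorem~\ref{coord}(a) and (c), condition (v) holds once $C_{\kb}=\kb^{[1]}$. We derive this equality from each of (vi) and (vii).

Under (vi), formula \eqref{fibre} at a zero of $\alpha$ gives $C_{\kb}[Y]=\kb^{[2]}$, and Theorem~\ref{aeh} applies. Under (vii), $C_{\kb}$ is a regular domain by Lemmas~\ref{ufd} and~\ref{smooth}, and Theorem A applies.
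\end{proof}

\section{On Theorems C and D}\label{CD}

After recalling exponential maps, we degenerate $A$ to a graded ring $B$ in Subsection~\ref{initial}. The two theorems are proved in Subsections~\ref{secC} and~\ref{secD}.

\subsection{Exponential maps}\label{exp}

An \emph{exponential map} on a $k$-domain $B$ is a $k$-algebra homomorphism $\phi=\phi_U:B\to B[U]$ which becomes the identity at $U=0$ and satisfies $\phi_V\phi_U=\phi_{U+V}$, where $\phi_V(U)=U$. Its ring of invariants is $B^\phi=\{b:\phi(b)=b\}$, and $\phi$ is \emph{non-trivial} if $B^\phi\neq B$.

The Makar-Limanov invariant $\ml(B)$ is the intersection of all the rings $B^\phi$. The Derksen invariant $\dk(B)$ is the $k$-algebra generated by the $B^\phi$ with $\phi$ non-trivial. Translations show that $\ml(B)=k$ and $\dk(B)=B$ when $B=k^{[n]}$ with $n\geqslant2$.

Put $\deg_\phi b=\deg_U\phi(b)$. This function is additive on products, so $B^\phi$ is factorially closed, and hence algebraically closed, in $B$. A \emph{local slice} is an element at which $\deg_\phi$ takes its least positive value. We use the following basic fact, valid in every characteristic \cite[Chapter I, \S1]{Mi}.

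\begin{lem}\label{slice}
Let $s$ be a local slice of a non-trivial $\phi$, and let $c$ be the leading coefficient of $\phi(s)$. Then $c\in B^\phi$ and $B[1/c]=B^\phi[1/c][s]$. In particular, $B$ has transcendence degree one over $B^\phi$.
\end{lem}

\subsection{Initial forms}\label{initial}

Here and in Subsection~\ref{secC}, $A$ is a domain, $X_1\mid h$, and $\alpha$ is $\br$-divisible with all $r_i\geqslant2$. After rescaling $Y$, the coefficient of $X^{\br}$ in $\alpha$ is $1$. We identify $A$ with $k[X,Z,T,y]\subseteq k[X,Z,T,1/\alpha]$, where $y=(f+h)/\alpha$.

For $0\neq P\in k[Z,T][X]$, let $\ini(P)=g(Z,T)X^e$ be the term with the smallest exponent $e$, and put $v(P)=e$. Extend $\ini$ multiplicatively to fractions, and extend $v$ to a valuation on $k(X,Z,T)$. The first entry of $v$ is the $X_1$-adic valuation, which we denote by $\nu$. Put
$$\yb=\ini(y)=f/X^{\br},\qquad B=k[X,Z,T,\yb]\cong D/(X^{\br}Y-f).$$
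The ring $B$ is $\Z^m$-graded by the exponent of $X$. Its component of degree $e$ is
\begin{equation}\label{piece}
B_e=k[Z,T]\,X^{e+j\br}\,\yb^{\,j},
\end{equation}
where $j\geqslant0$ is least such that $e+j\br$ has no negative entry. Indeed, raising $j$ by one multiplies the monomial by $f$.

\begin{lem}\label{gr}
The initial forms of the non-zero elements of $A$ span $B$. Thus $B$ is the associated graded ring of $A$ for $v$.
\end{lem}
\begin{proof}
Every monomial in $X,Z,T,\yb$ is an initial form. Conversely, let $0\neq a=P/\alpha^n\in A$ with $P\in k[X,Z,T]$. Give $Z$ and $T$ weight $0$, and give $X_i$ weight $w_i=N^{m-i}$. For a large integer $N$, the parts of lowest weight in $P$ and $\alpha$ are $\ini(P)$ and $X^{\br}$. Hence those of the fractions $a$ and $y$ are $\ini(a)$ and $\yb$. Give $Y$ weight $-\sum r_iw_i$, so that the lowest part of $H$ is $H_0=X^{\br}Y-f$.

Represent $a$ by $G\in D$, with lowest part $G_0$. The weight of $G_0$ is an integer not exceeding the weight of $\ini(a)$, so we may choose $G$ to maximize it. If $G_0=QH_0$, then $G-QH$ contradicts this choice. So $G_0(X,\yb,Z,T)\in B$ is non-zero, and it is therefore the lowest part $\ini(a)$ of $a$.
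\end{proof}

Call an exponential map $\psi:B\to B[U]$ \emph{homogeneous} if it preserves degrees when $U$ is given a suitable degree in $\mathbb Q^m$. In that case $\deg_\psi b$ is the maximum of $\deg_\psi$ over the homogeneous components of $b$. So $B^\psi$ is graded, and a non-trivial $\psi$ has a homogeneous local slice. The next lemma is the homogenization principle of \cite{DHM}, proved here for $v$.

\begin{lem}\label{hom}
For each non-trivial exponential map $\phi$ on $A$ there is a non-trivial homogeneous exponential map $\psi$ on $B$ such that $\ini(a)\in B^\psi$ for all non-zero $a\in A^\phi$.
\end{lem}
\begin{proof}
Write $\phi(a)=\sum\phi_i(a)U^i$. Let $\delta\in\mathbb Q^m$ be the largest of the vectors
$$\frac{v(u)-v(\phi_i(u))}{i},\qquad u\in\{X_1,\dots,X_m,Z,T\},\quad i\geqslant1,\quad\phi_i(u)\neq0 .$$
There is at least one such vector, since $\phi$ is non-trivial. Extend $v$ to $A[U,V]$ by $v(\sum a_{ij}U^iV^j)=\min\{v(a_{ij})+(i+j)\delta\}$. The associated graded rings of $A[U]$ and $A[U,V]$ are then $B[U]$ and $B[U,V]$.

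For each of the $m+2$ variables $u$ we have $v(\phi(u))=v(u)$ and $\ini\phi(u)\equiv u\pmod U$. So the elements $\ini\phi(u)$ are algebraically independent over $k$. For $0\neq P\in k[X,Z,T]$, substituting them in $\ini(P)$ therefore gives a non-zero result, whence $v(\phi(P))=v(P)$. Dividing by powers of $\alpha$, we get $v(\phi(a))=v(a)$ for all non-zero $a\in A$.

Thus $\phi$ induces a graded homomorphism $\psi:B\to B[U]$ with $\psi(\ini a)=\ini\phi(a)$. The maps $U\mapsto0$, $U\mapsto U+V$ and $\phi_V$ on $A[U]$ do not decrease $v$, so both axioms pass from $\phi$ to $\psi$. Finally, $\psi$ moves any $u$ at which $\delta$ is attained.
\end{proof}

\subsection{On Theorem C}\label{secC}

\begin{prop}\label{key}
Let $\psi$ be a non-trivial homogeneous exponential map on $B$. Put $R=B^\psi$ and $R_0=R\cap k[Z,T]$.
\begin{enumerate}[\rm(a)]
\item $R$ is generated over $R_0$ by those of $X_1,\dots,X_m,\yb$ which lie in $R$, and $\td_kR_0\leqslant1$.
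\item If $\yb\in R$, then $f$ has the form \eqref{lin}. If all the $X_i$ also lie in $R$, one can take $a_1=0$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The first claim follows from \eqref{piece}, because $R$ is graded and factorially closed. If $\td_kR_0=2$, then $R$ contains $Z$ and $T$, and so contains $f=X^{\br}\yb$ and its factors. This would give $R=B$.

(b) Put $K=\Frac R_0$. From \eqref{piece}, factorial closedness and (a) we obtain two facts.
\begin{enumerate}[(F1)]
\item A quotient of two non-zero homogeneous elements of $R$ of the same degree lies in $K$.
\item If $X_i\notin R$, then $r_i$ divides the $i$-th entry of every degree occurring in $R$.
\end{enumerate}
Factor a homogeneous local slice as in \eqref{piece}. A non-invariant factor is again a local slice. Since $\yb\in R$, we obtain a local slice $s$ which either lies in $k[Z,T]$ or equals some $X_i$. By Lemma~\ref{slice},
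\begin{equation}\label{loc}
B[1/c]=R[1/c][s]\quad\text{with $c\in R$ homogeneous.}
\end{equation}

\noindent\emph{Case 1: $s\in k[Z,T]$.} Taking degree zero in \eqref{loc} and using (F1) gives $k[Z,T]\subseteq K[s]$. Moreover, the degree of each $X_i$ occurs in $R[1/c]$. As $r_i\geqslant2$, (F2) forces $X_i\in R$ for all $i$. Hence $f=X^{\br}\yb\in R_0$.

\smallskip
\noindent\emph{Case 2: $s=X_i$.} Since $\td_kR=m+1$, part (a) forces $X_j\in R$ for all $j\neq i$. So $f=bX_i^{r_i}$ with $b\in R$ homogeneous. By \eqref{loc} and (F2), an element of degree zero is a sum of terms $uX_i^{nr_i}=(u/b^n)f^n$ of degree zero, with $u\in R[1/c]$ homogeneous. By (F1) we have $u/b^n\in K$. Hence $k[Z,T]\subseteq K[f]$.

\smallskip
In both cases $k[Z,T]\otimes_{R_0}K$ is generated over $K$ by one element. As $\td_kK\leqslant1$, it follows that $\td_kK=1$ and that this ring is $K^{[1]}$. Now $R_0$ is factorially closed in $k[Z,T]$. Theorems~\ref{aeh} and~\ref{coord}(b) therefore give $R_0=k[Z_1]$ and $k[Z,T]=k[Z_1,T_1]$ for some $Z_1,T_1$. In Case 1 we get $f\in k[Z_1]$. In Case 2 we get $K[T_1]=K[f]$, so $f$ has degree one in $T_1$. Case 2 cannot occur if all the $X_i$ lie in $R$.
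\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose that $f$ is not of the form \eqref{lin}. We show that $\dk(A)\neq A$ and $\ml(A)\neq k$. Let $\phi$ be any non-trivial exponential map on $A$. Take $\psi$ from Lemma~\ref{hom}, with $R$ and $R_0$ as above. Proposition~\ref{key} gives $\yb\notin R$, and so
\begin{equation}\label{inv}
\ini(a)\in R_0[X]\quad\text{for all non-zero }a\in A^\phi .
\end{equation}
Thus $\nu\geqslant0$ on every such $A^\phi$, and hence on $\dk(A)$. Since $\nu(y)=-r_1$, we have $\dk(A)\neq A$.

Next choose $\tau\in\{Z,T\}$ transcendental over $R_0$. By Lemma~\ref{slice} there is a non-trivial relation $\sum c_{ij}X_1^i\tau^j=0$ with $c_{ij}\in A^\phi$. Suppose that $\nu$ vanishes on all the non-zero $c_{ij}$. By \eqref{inv}, the initial forms of the terms of least value then give a non-trivial relation between $X_1$ and $\tau$ over $R_0[X_2,\dots,X_m]$, which is impossible. So some non-zero $a\in A^\phi$ has $\nu(a)>0$.

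Write $\alpha=X_1^{r_1}\alpha_1$. For large $n$ we have $\alpha_1^na\in X_1k[X,Z,T]$. The image of $\alpha_1$ in $A/X_1A=C[X_2,\dots,X_m,Y]$ is a non-zero polynomial with coefficients in $k$, so it is not a zero divisor. Hence $a\in X_1A$, and $X_1\in A^\phi$ by factorial closedness. As $\phi$ was arbitrary, $X_1\in\ml(A)$.

The last assertion of the theorem follows from Lemma~\ref{units}.
\end{proof}

\subsection{On Theorem D}\label{secD}

The following statement contains Theorem D and the nine further conditions of \cite[\S5.4]{GGP}.

\begin{thm}\label{main}
Keep the hypotheses of Theorem D. Put $k_1=k(\lambda_1,\dots,\lambda_m)$, and let $\nu$ be the $(X_1-\lambda_1)$-adic valuation of $k_1(X,Z,T)$. Consider the properties:
\begin{enumerate}[\rm(a)]
\item $A^{[l]}=k^{[l+m+2]}$ for some $l\geqslant0$.
\item $C=k^{[1]}$.
\item $A$ is an $\A^2$-fibration over $E$.
\item $C_{k_1}$ is a non-zero ring with unit group $k_1^*$, and $A$ (if $m=1$) or $A_{k_1}$ (if $m>1$) is a UFD.
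\end{enumerate}
Then {\rm(i)--(v)} are equivalent to one another and to each of the following.
\begin{description}
\item[\rm(vi$'$)--(ix$'$)] $\ml(A)=k$ together with {\rm(a), (b), (c), (d)} respectively.
\item[\rm(x$'$)--(xiii$'$)] $\dk(A)=A$ together with {\rm(a), (b), (c), (d)} respectively.
\item[\rm(xiv$'$)] $A_{\kb}$ is a UFD, $f\notin k$, and some non-trivial exponential map on $A$ fixes $X_1,\dots,X_m$ and an element $a$ with $\nu(a)<0$.
\end{description}
\end{thm}
\begin{proof}
Lemma~\ref{easy} gives (v)$\Rightarrow$(i). Clearly (i) implies (ii) and (iii), each of these implies (iv), and (iv) implies (vi$'$). Conditions (iii) and (v) together give (vi$'$)--(xiii$'$) at once. They also give (xiv$'$): if $A=E[u,u']$, then $\nu(y)<0$ lets us assume $\nu(u)<0$, and we translate $u'$.

It remains to deduce (v) from each primed condition. By Theorem~\ref{coord}(c), it is enough to show that $f$ is a coordinate over $k_1$. Over $k_1$ we translate $X$ so that all $\lambda_i=0$. Then $X_1\mid h$ by \eqref{cond}, so Subsections~\ref{initial} and~\ref{secC} apply to $A_{k_1}$.

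Assume one of (vi$'$)--(xiii$'$). Each exponential map $\phi$ on $A$ extends to $A_{k_1}$ with ring of invariants $(A^\phi)_{k_1}$. So $\ml(A_{k_1})=k_1$ or $\dk(A_{k_1})=A_{k_1}$, and by Theorem C, $f$ has the form \eqref{lin} over $k_1$. By Lemma~\ref{units}, we need only a field $L\supseteq k_1$ such that $C_L$ is a domain with $C_L^*=L^*$.
\begin{itemize}
\item Under (a), take $L=\kb$. The ring $C_L$ is a domain by Lemma~\ref{ufd} and is regular by Lemma~\ref{units}. So it is $L^{[1]}$ by Theorem A.
\item Under (b) or (c), take $L=k_1$. Then $C_L[Y]=L^{[2]}$, by \eqref{fibre} in case (c).
\item Under (d), take $L=k_1$ and use Lemma~\ref{ufd}. If $m>1$, apply it to $A_{k_1}$. If $m=1$, apply it to $A$ in the original variable, with $p$ the minimal polynomial of $\lambda_1$, so that $\kappa=k_1$.
\end{itemize}

Finally, assume (xiv$'$). Over $k_1$, the map $\psi$ of Lemma~\ref{hom} fixes every $X_i$ and $\ini(a)$. Since $\nu(a)<0$, \eqref{piece} shows that $\yb$ divides $\ini(a)$, so $\psi$ fixes $\yb$. By Proposition~\ref{key}(b), $f=a_0(Z_1)$ for a coordinate $Z_1$ of $k_1[Z,T]$. By Lemma~\ref{ufd}, $f$ is irreducible over $\kb$. Hence $\deg a_0=1$.
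\end{proof}

\end{document}
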